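\documentclass[12pt]{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newcommand{\np}{\medskip\noindent}
\newcommand{\point}{\par\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\tpoint}[1]{\par\vspace{3mm}\refstepcounter{equation}\noindent{\em #1} ({\em \theequation}) --- }
\newcommand{\bpf}{\par\medskip\noindent{\em Proof.} }
\newcommand{\epf}{\qed\par\medskip}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\W}{\mathcal{W}}
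\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of Intersection Multiplicity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same for every semisimple group $\G$, that the nonzero structure constants of the
Belkale-Kumar product on $\HH^{*}(\G/\B,\ZZ)$ are equal to $1$. Each such constant is shown to belong to a
family of positive integers, indexed by the vertices of a cube, whose product is $1$.
\end{abstract}

\maketitle

\section{Introduction}

\point Fix a semisimple group $\G$ over an algebraically closed field of characteristic zero, together with a
maximal torus and a Borel subgroup $\T\subset\B$, and let $\X=\G/\B$. Write $\Delta^{+}$ and $\Delta^{-}$ for the
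positive and negative roots, $\W$ for the Weyl group, and $w_0$ for its longest element. An element $w\in\W$
determines a {\em Schubert variety} and an {\em inversion set},
$$\Omega_{w}:=\overline{\B w_0w\B/\B}\subseteq\X,\qquad \Phi_{w}:=\Delta^{+}\cap w^{-1}\Delta^{-}.$$
The codimension of $\Omega_w$ is $|\Phi_w|=\ell(w)$. The classes $[\Omega_w]$ are a basis of $\HH^{*}(\X,\ZZ)$
(read the Chow ring if the field is not $\CC$), with dual basis $[\Omega_{w_0w}]$.

\np
We call a tuple $(w_1,\ldots,w_k)$ of elements of $\W$ a {\em decomposition} if
\begin{equation}\label{eqn:decomp}
\Delta^{+}=\Phi_{w_1}\sqcup\cdots\sqcup\Phi_{w_k}.
\end{equation}
The codimensions of the $\Omega_{w_i}$ then add up to $\dim\X$, so there is an integer $c(w_1,\ldots,w_k)$ with
$$[\Omega_{w_1}]\cdots[\Omega_{w_k}]=c(w_1,\ldots,w_k)\,[pt].$$

\np
These integers describe the product $\odot_0$ of Belkale and Kumar. By \cite[Corollary 44]{BK}, the coefficient
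of $[\Omega_w]$ in $[\Omega_{w_1}]\odot_0[\Omega_{w_2}]$ is $c(w_1,w_2,w_0w)$ when $(w_1,w_2,w_0w)$ is a
decomposition, and is zero otherwise.

\np
The purpose of this note is to give a short proof that $c(w_1,\ldots,w_k)=1$ for every decomposition and every
$\G$ (Theorem \ref{thm:main}). In particular $0$ and $1$ are the only structure constants of $\odot_0$.

\bpoint{Earlier proofs}
Dimitrov and Roth \cite{DR} proved the theorem for the classical groups and $\G_2$. They argue type by type,
using torus fixed points in types A, B, and C, and in type D a combinatorial induction together with a fibration
over a quadric. Types A and C are also covered by work of Richmond \cite{Ri1,Ri2}, and type B by work of Ressayre
\cite{Re}.

\np
The theorem for arbitrary $\G$ is due to Francone and Ressayre \cite{FR}. They prove that a map from an incidence
variety is birational by showing that each component of its ramification divisor is contracted. This requires a
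study of the block structure of the differential, and a theorem on root systems whose proof draws on the theory of
quotient root systems in \cite{DGOPW}.

\np
The proof below has no case analysis, and uses neither ramification divisors nor the structure theory of
decompositions. It starts from a formula of Belkale and Kumar for $c(w_1,\ldots,w_k)$ as a quotient of two
products. In \cite{DR} and \cite{FR} the equality of these two products is obtained as a consequence of the
theorem. We observe that a decomposition is one of a family of $2^k$ decompositions, and that when the $2^k$
quotients are multiplied together everything cancels. Since each quotient is a positive integer, each is $1$.

\bpoint{Attributions}
The product formula (Proposition \ref{prop:formula}) is, for $k=3$, a rewriting of \cite[Corollary 44]{BK}, which
rests on Kostant's harmonic forms \cite{Ko2} and their normalization by Kostant and Kumar \cite{KK}. So as not to
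depend on that theory, we prove the formula directly in the Appendix (\S\ref{sec:appendix}). The family of
decompositions is also known: it comes from the squares and cubes of Dyer \cite[\S 12]{Dy}, and passing from one
member to another is the reorientation of a Coxeter cube studied in \cite{Gi,GO}. Lemma \ref{lem:cube}({\em a})
and its proof can be found in \cite[Proposition 2.12]{DGOPW}. The step which we believe to be new is the
cancellation in \S\ref{sec:proof}.

\section{Intersection multiplicity one for semisimple groups}

\point We prove the following statement, with no restriction on $\G$ or on $k$.

\tpoint{Theorem}\label{thm:main}
If $(w_1,\ldots,w_k)$ is a decomposition, then $c(w_1,\ldots,w_k)=1$.

\np
We first state the product formula, then construct the cube, and then combine the two.

\bpoint{The product formula}
Let $\rho$ be the half-sum of the positive roots and $\langle\cdot,\cdot\rangle$ the Killing form. For $w\in\W$
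define positive numbers
$$p(w):=\prod_{\alpha\in\Phi_w}\langle\rho,\alpha\rangle,\qquad r(w):=\frac{p(w^{-1})}{p(w)}.$$

\tpoint{Proposition}\label{prop:formula}
If $(w_1,\ldots,w_k)$ is a decomposition, then
$$c(w_1,\ldots,w_k)=r(w_1)\cdots r(w_k).$$

\np
The proof is in \S\ref{sec:appendix}. The individual factors need not be $1$; for instance $r(s_1s_3s_2)=3/4$ in
type $\mathrm{A}_3$. All that we will use about them is that $r(w)>0$ and $r(w^{-1})=r(w)^{-1}$.

\bpoint{The cube of a decomposition}
A set of positive roots is {\em closed} if it contains every root which is a sum of two of its elements. By
\cite[Proposition 5.10]{Ko1}, the map $w\mapsto\Phi_w$ is a bijection from $\W$ onto the closed subsets of
$\Delta^{+}$ whose complement in $\Delta^{+}$ is closed. We write $\sd$ for the symmetric difference of sets.

\tpoint{Lemma}\label{lem:cube}
Let $(w_1,\ldots,w_k)$ be a decomposition. Then for every $I\subseteq\{1,\ldots,k\}$:

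\begin{enumerate}
\item[({\em a})] there is a unique $v_I\in\W$ with $\Phi_{v_I}=\bigsqcup_{i\in I}\Phi_{w_i}$;
\item[({\em b})] the tuple $\bigl(v_{I\sd\{1\}}v_I^{-1},\ldots,v_{I\sd\{k\}}v_I^{-1}\bigr)$ is a decomposition.
\end{enumerate}

\bpf
({\em a}) By \eqref{eqn:decomp} the union equals $\bigcap_{i\notin I}(\Delta^{+}\setminus\Phi_{w_i})$, and its
complement equals $\bigcap_{i\in I}(\Delta^{+}\setminus\Phi_{w_i})$. Both are intersections of closed sets, so both
are closed.

\np
({\em b}) Let $\beta\in\Delta^{+}$, and let $\gamma$ be whichever of $\pm v_I^{-1}\beta$ is positive. The element
$v_{I\sd\{i\}}v_I^{-1}$ sends $\beta$ to a negative root if and only if $v_{I\sd\{i\}}\gamma$ and $v_I\gamma$ have
opposite signs, that is, if and only if
$$\gamma\in\Phi_{v_{I\sd\{i\}}}\sd\Phi_{v_I}=\Phi_{w_i}.$$
By \eqref{eqn:decomp} this happens for exactly one $i$. \epf

\bpoint{Proof of Theorem \ref{thm:main}}\label{sec:proof}
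For $I\subseteq\{1,\ldots,k\}$ let $c_I\in\ZZ$ be the intersection number of the decomposition in
Lemma \ref{lem:cube}({\em b}). By Proposition \ref{prop:formula},
$$c_I=\prod_{i=1}^{k} r\bigl(v_{I\sd\{i\}}v_I^{-1}\bigr)>0.$$
View the subsets $I$ as the vertices of a $k$-dimensional cube, with $I$ joined to each $I\sd\{i\}$. Then $c_I$ has
one factor for each edge at $I$, and so
$$\prod_{I}c_I=\prod_{\text{edges }\{I,J\}} r\bigl(v_Jv_I^{-1}\bigr)\,r\bigl(v_Iv_J^{-1}\bigr)=1.$$
The $c_I$ are positive integers, hence all of them equal $1$. Since $v_{\emptyset}=e$ and $v_{\{i\}}=w_i$, we
conclude that $c(w_1,\ldots,w_k)=c_{\emptyset}=1$. \epf

\section{Appendix : A direct proof of the product formula}\label{sec:appendix}

\noindent
The number $c(w_1,\ldots,w_k)$ is the degree of a map $\eta$ from an incidence variety, the same map as in
\cite{FR}. We find this degree by integrating the Jacobian of $\eta$, a standard method of integral geometry
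(compare \cite{BL}). The integral which appears is that of Gindikin and Karpelevich \cite{GK}; for its relation to
Kostant's forms see \cite{Lu}.

\bpoint{Metrics and Jacobians}
Intersection numbers of Schubert classes depend only on the root system \cite{De}, so we take $\G$ to be complex and
simply connected. Let $o\in\X$ be the base point, $\UU$ and $\UU^{-}$ the unipotent radicals of $\B$ and of its
opposite, and $\K$ a maximal compact subgroup of $\G$ having $\K\cap\T$ as a maximal torus. Then $\G=\K\T\UU$, and
each $w\in\W$ has a representative $\dot w\in\K$. For a set $S$ of roots put
$\fg(S):=\bigoplus_{\alpha\in S}\fg_{\alpha}$.

\np
Give $\fg$ the $\K$-invariant Hermitian inner product $-\frac{1}{\pi}\langle x,\bar y\rangle$, where the bar is
conjugation with respect to the Lie algebra of $\K$. Distinct weight spaces are orthogonal. Give $\X$ the
$\K$-invariant Hermitian metric for which the tangent space $\fg/\Ad(\dot w)\fb$ at $\dot wo$ is identified
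isometrically with $\fg(w\Delta^{-})$. Subgroups of $\G$ carry the induced left-invariant metrics and Haar measures.
We will use the groups
$$\UU_w:=\UU\cap\dot w\UU^{-}\dot w^{-1},\qquad\text{with Lie algebras}\qquad \fu_w=\fg(\Phi_{w^{-1}}).$$
The map $u\mapsto u\dot wo$ is an isomorphism from $\UU_w$ onto the cell $\B\dot wo$.

\np
For a weight $\lambda$ define a function $\psi_\lambda$ on $\G$ by
$$\psi_{\lambda}(\kappa tu):=|t^{\lambda+\rho}|^{-2}\qquad(\kappa\in\K,\ t\in\T,\ u\in\UU).$$
It is right invariant under $\K\cap\T$, so the choice of the $\dot w$ will not matter. By the {\em Jacobian} of a
holomorphic map we mean the factor by which it scales volume, i.e., $|\det|^2$ of its differential in orthonormal
bases. The group $\K$ acts on $\X$ by isometries, and $tu$ acts on $\fg/\fb$ with determinant $t^{-2\rho}$.
Hence the Jacobian of $g\colon\X\to\X$ at $o$ is $\psi_\rho(g)$, and
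\begin{equation}\label{eqn:jac}
\text{the Jacobian of $g\colon\X\to\X$ at $\dot wo$ is $\psi_{\rho}(g\dot w)$.}
\end{equation}

\np
The next lemma is a case of the Gindikin-Karpelevich formula. We include the usual proof.

\tpoint{Lemma}\label{lem:GK}
For all $w\in\W$ and $g\in\G$,
$\displaystyle\int_{\UU_w}\psi_{\rho}(gu\dot w)\,du=\frac{\psi_{w\rho}(g)}{p(w)}$.

\bpf
Let $s$ be the reflection in a simple root $\alpha$, and suppose that $\langle\lambda,\alpha\rangle>0$. We first
show that
\begin{equation}\label{eqn:rankone}
F(g):=\int_{\UU_s}\psi_{\lambda}(ga\dot s)\,da=\frac{\psi_{s\lambda}(g)}{\langle\lambda,\alpha\rangle}.
\end{equation}
The function $F$ is left $\K$-invariant. It is right $\UU$-invariant because $\UU=\UU_s\UU'$, where
$\UU'=\UU\cap\dot s\UU\dot s^{-1}$ is normalized by $\UU_s$ and by $\dot s$. For $t\in\T$ the substitution
$a\mapsto t^{-1}at$ gives
$$F(gt)=|t^{\alpha+s(\lambda+\rho)}|^{-2}F(g)=|t^{s\lambda+\rho}|^{-2}F(g).$$
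Thus $F=F(1)\psi_{s\lambda}$. We compute $F(1)$ in the subgroup $\mathrm{SL}_2$ attached to $\alpha$, with
coordinates in which it meets $\K$ in $\mathrm{SU}_2$. For
$a=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ the first column of
$a\dot s=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ has squared length $1+|z|^2$, so
$\psi_\lambda(a\dot s)=(1+|z|^2)^{-m-1}$ with $m=2\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$. The
root vector $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ has squared length
$2/(\pi\langle\alpha,\alpha\rangle)$ in $\fg$. Writing $z=x+iy$, we get
$$F(1)=\frac{2}{\pi\langle\alpha,\alpha\rangle}\int_{\CC}\frac{dx\,dy}{(1+|z|^2)^{m+1}}
=\frac{2}{m\langle\alpha,\alpha\rangle}=\frac{1}{\langle\lambda,\alpha\rangle},$$
which proves \eqref{eqn:rankone}.

\np
We now use induction on $\ell(w)$, the case $w=e$ being trivial. Write $w=sv$ with $\ell(w)=\ell(v)+1$, so that
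$$\Phi_w=\Phi_v\sqcup\{v^{-1}\alpha\},\qquad \Phi_{w^{-1}}=\{\alpha\}\sqcup s\Phi_{v^{-1}}.$$
By the first equality $\langle v\rho,\alpha\rangle>0$ and $p(w)=p(v)\langle v\rho,\alpha\rangle$. By the second,
$(a,b)\mapsto a\dot sb\dot s^{-1}$ is an isomorphism of varieties $\UU_s\times\UU_v\to\UU_w$. It preserves measure,
since Haar measures on unipotent groups are bi-invariant and its differential at $(1,1)$ is an isometry. The
integral in the lemma is therefore
$$\int_{\UU_s}\int_{\UU_v}\psi_\rho(ga\dot s\,b\dot v)\,db\,da
=\frac{1}{p(v)}\int_{\UU_s}\psi_{v\rho}(ga\dot s)\,da=\frac{\psi_{w\rho}(g)}{p(w)},$$
by the inductive hypothesis and \eqref{eqn:rankone}. \epf

\np
Taking $g=1$ and $w=w_0$, and using \eqref{eqn:jac} on the open cell, we find that $\vol(\X)=1/p(w_0)$.

\bpoint{Proof of Proposition \ref{prop:formula}}
Put $c=c(w_1,\ldots,w_k)$ and $y_i=(w_0w_i)^{-1}$, and consider the $\G$-equivariant map
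$$\eta\colon\Y:=\G\times_{\B}\prod_{i=1}^{k}\B\dot y_io\longrightarrow\X^k,\qquad
[g;x_1,\ldots,x_k]\longmapsto(gx_1,\ldots,gx_k)$$
between smooth varieties of the same dimension. The projection $\Y\to\X$ identifies the fibre of $\eta$ over
$(g_1o,\ldots,g_ko)$ with $\bigcap_i g_i\B\dot y_i^{-1}o$, the intersection of the open cells of the
$g_i\Omega_{w_i}$. By Kleiman's theorem \cite{Kl}, general translates of the $\Omega_{w_i}$ meet transversely and
only in their open cells, so the general fibre has $c$ points. If $\omega$ is the volume form of $\X^k$, then
$\int_{\Y}\eta^{*}\omega=c\vol(\X)^k$.

\np
We can also integrate the nonnegative form $\eta^{*}\omega$ first along the fibres of $\Y\to\X$. By $\K$-invariance
the resulting density on $\X$ is constant, and we evaluate it at $o$ using the chart $\UU^{-}\to\X$,
$n\mapsto no$, whose Jacobian at $1$ is $1$. This gives
\begin{equation}\label{eqn:degree}
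c\vol(\X)^{k}=\vol(\X)\int_{\UU_{y_1}\times\cdots\times\UU_{y_k}}j(u_1,\ldots,u_k)\,du_1\cdots du_k,
\end{equation}
where $j(u_1,\ldots,u_k)$ is the Jacobian at $(1,u_1,\ldots,u_k)$ of the map
$$\UU^{-}\times\UU_{y_1}\times\cdots\times\UU_{y_k}\longrightarrow\X^k,\qquad
(n,u_1,\ldots,u_k)\longmapsto(nu_i\dot y_io)_{i}.$$
Since $nu_i=u_i(u_i^{-1}nu_i)$, the differential of this map at that point is the linear map
\begin{align*}
L\colon\ \fg(\Delta^{-})\oplus\bigoplus_i\fu_{y_i}&\longrightarrow\bigoplus_i\fg(y_i\Delta^{-}),\\
(\xi,\zeta_1,\ldots,\zeta_k)&\longmapsto\bigl(\Ad(u_i^{-1})\xi+\zeta_i \bmod \Ad(\dot y_i)\fb\bigr)_i,
\end{align*}
followed, in the $i$-th summand, by the differential of $u_i\colon\X\to\X$ at $\dot y_io$.

\np
We claim that $L$ preserves volume. From
$y_i\Delta^{-}=w_i^{-1}\Delta^{+}=(-\Phi_{w_i})\sqcup(\Delta^{+}\setminus\Phi_{w_i})$ we get
$$\fg(y_i\Delta^{-})=\fg(-\Phi_{w_i})\oplus\fu_{y_i},$$
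while \eqref{eqn:decomp} says that $\bigoplus_i\fg(-\Phi_{w_i})=\fg(\Delta^{-})$. This identifies the target of $L$
with its source, preserving the metric and the $\T$-weights, and with this identification $L$ is the identity when
all $u_i=1$. In general $\Ad(u_i^{-1})-1$ strictly raises weights, and hence so does $L-1$. Thus $L$ is unipotent,
which proves the claim.

\np
By \eqref{eqn:jac} it follows that $j(u_1,\ldots,u_k)=\prod_i\psi_\rho(u_i\dot y_i)$, so by Lemma \ref{lem:GK} the
integral in \eqref{eqn:degree} is $\prod_i p(y_i)^{-1}$. Since $\Phi_{y_i}=-w_0(\Delta^{+}\setminus\Phi_{w_i^{-1}})$
and $-w_0\rho=\rho$, we have $p(y_i)=p(w_0)/p(w_i^{-1})$. Together with $\vol(\X)=1/p(w_0)$ this yields
$$c=p(w_0)^{k-1}\prod_{i=1}^{k}\frac{p(w_i^{-1})}{p(w_0)}=\frac{p(w_1^{-1})\cdots p(w_k^{-1})}{p(w_0)}.$$
Finally, $p(w_0)=p(w_1)\cdots p(w_k)$ by \eqref{eqn:decomp}, and so $c=r(w_1)\cdots r(w_k)$. \epf

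\end{document}
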